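# Reconstructing algebraic groups from a subvariety

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castle and Hasson gave conditions under which a semiabelian variety is determined by its abstract group of points together with one subvariety. We treat arbitrary connected algebraic groups. Over $\overline{\mathbb F}_p$ we give a necessary and sufficient condition, valid for every connected group and every closed irreducible subvariety. Over any algebraically closed field, the same criterion holds if the unipotent radical is trivial, or if the subvariety generates the group and is not ruled by unipotent cosets. Over $\mathbb C$ the criterion fails without such a restriction.

## 1. Introduction

Throughout, $K$ is an algebraically closed field, and varieties are identified with their $K$-points. An abstract isomorphism $\varphi:G(K)\to G'(K')$ of algebraic groups over algebraically closed fields is *standard* if $\varphi=f\circ\sigma$, where $\sigma$ is induced by a field isomorphism $K\to K'$ and $f$ is a bijective isogeny. Following [CH, CDH], a constructible set $X\subseteq G$ *determines* $G$ if every $\varphi$ for which $\varphi(X)$ is constructible is standard.

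### Previous results

* Zilber [Zi] proved that a smooth projective curve of genus at least 2 determines its Jacobian.
* Castle and Hasson [CH] proved that a closed irreducible subvariety of a semiabelian variety determines it, provided the subvariety generates, has finite stabilizer and is indecomposable. They proved the converse for abelian varieties.
* Castle, Dan-Cohen and Hasson [CDH] proved that a curve determines each of its generalized Jacobians of dimension at least 2. Their method applies to generating curves with trivial stabilizer.
* For groups with no distinguished subvariety, Borel and Tits [BT] treated the simple case. Frécon [Fr] characterized the connected groups all of whose abstract automorphisms are standard, in positive characteristic and over $\overline{\mathbb Q}$.

I know of no earlier general criterion for higher-dimensional subvarieties of groups that are not semiabelian.

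### New results

Let $G$ be a connected algebraic group of positive dimension, with centre $Z$. Let $V\subseteq G$ be closed and irreducible. Put
$$Q=\langle VV^{-1}\rangle,\qquad \operatorname{Stab}(V)=\{g:gV=V\},\qquad S=Z\cap\operatorname{Stab}(V).$$
The group $Q$ is closed and connected. We say that $V$ *generates* $G$ if $Q=G$. With $\operatorname{Hom}$ denoting abstract homomorphisms, consider the following conditions.

* **(I)** $\operatorname{Hom}(G/Q[G,G],\,Z)$ is trivial.
* **(II)** $\operatorname{Hom}(G,S)$ is trivial.
* **(III)** There are no closed connected normal subgroups $G_1,G_2$ of positive dimension, with $G=G_1G_2$ and $G_1\cap G_2$ finite, such that $V=V_1V_2$ for subvarieties $V_i\subseteq G_i$.

Lemma 2.1 expresses (I) and (II) geometrically.

Write $H^\circ$ for the Zariski identity component of $H$, and $U(H)$ for its largest connected normal unipotent subgroup. Call $V$ *$U$-ruled* if, over a universal domain, a generic point $a$ of $V$ lies on a coset $La\subseteq V$ of a positive-dimensional closed subgroup $L\le U$. A variety that is not uniruled is not $U(G)$-ruled.

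**Theorem 1.** *If $V$ determines $G$, then (I)–(III) hold. Conversely, (I)–(III) imply that $V$, and every dense constructible subset of $V$, determines $G$ in each of these cases:*

* *(a) $K=\overline{\mathbb F}_p$, with $G$ and $V$ arbitrary;*
* *(b) $K$ is arbitrary and $U(G)=1$;*
* *(c) $K$ is arbitrary, and $V$ generates $G$ and is not $U(G)$-ruled.*

Case (b) contains the main theorem of [CH] and also covers all reductive groups. For example, for $n\ge2$, $V$ determines $\mathrm{GL}_n$ exactly when $\det$ is nonconstant on $V$ and $V$ is not invariant under all scalars. Case (c) shows that a generating curve in any connected group of dimension at least 2 determines it exactly when (II) holds.

For commutative groups, case (a) and Lemma 2.1 give the following.

**Corollary 2.** *Let $G$ be commutative over $\overline{\mathbb F}_p$. Then $V$ determines $G$ if and only if $V$ generates $G$, (III) holds, and $\operatorname{Stab}(V)$ is finite, of order prime to $p$ unless $G$ is semiabelian.*

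The analogous statement is false over $\mathbb C$, already for $\mathbb G_a^4$ (Example 2.4). I do not settle the pairs outside (b) and (c) over $\overline{\mathbb Q}$, or over other fields of characteristic $p$.

The proof in [CH] uses the fact that subgroups of a semiabelian variety do not move in families. Unipotent subgroups do move. We handle them by counting points over finite fields (§3). This yields a group form of the canonical base property for a structure attached to $\varphi$ (§6). Standard structure theory of algebraic groups [Br] is used freely.

## 2. Necessity

Suppose $K$ is not algebraic over a finite field. By [FJ], nonzero abelian varieties over $K$ have infinite rank. Hence a nonzero connected commutative group over $K$ has an infinite-dimensional $\mathbb Q$-vector space as an abstract direct summand, unless it is unipotent of characteristic $p$.

**Lemma 2.1.** *Let $B,C$ be commutative algebraic groups, with $B$ connected. Then $\operatorname{Hom}(B,C)\neq0$ if and only if one of the following holds:*

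1. *the characteristic is $0$, and $\dim B,\dim C>0$;*
2. *the characteristic is $p$, and neither $B$ nor $C^\circ$ is unipotent;*
3. *the characteristic is $p$, $B$ is not semiabelian, and $C$ has an element of order $p$.*

*In that case, given $a\in B$ and $\theta\in\operatorname{Hom}(C,B)$, there is $h\in\operatorname{Hom}(B,C)$ such that $h(a)=0$, $h\theta$ is locally nilpotent on $h(B)$, and $h(B)$ is not a closed connected subgroup.*

*Proof.* Let $h\neq0$. In characteristic 0 the group $B$ is divisible, which gives (1). In characteristic $p$, the group $p^nB$ is semiabelian, hence divisible, for large $n$. If $h(p^nB)\ne0$ we get (2), and otherwise (3).

Conversely, in case (3), $B/pB$ is infinite-dimensional over $\mathbb F_p$. Take $C_0\le C$ of order $p$ and a nonzero $h:B\to C_0$ killing $a$ and $\theta(C_0)$. In cases (1) and (2) with $K\ne\overline{\mathbb F}_p$, do the same with $B\otimes\mathbb Q$ and $C_0\cong\mathbb Q$.

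In case (2) with $K=\overline{\mathbb F}_p$, the group $B$ is torsion. Choose a prime $\ell\neq p$ not dividing the order of $a$. Let $h_1$ map $B$ onto a Prüfer $\ell$-subgroup of $C$, and take $h=\ell h_1$. ∎

**Lemma 2.2.** *Suppose a standard automorphism $f\circ\sigma$ of $G$ induces the identity on a positive-dimensional algebraic subgroup or quotient $B$. Then $\sigma$ is an integer power of Frobenius (the identity in characteristic 0), so $f\circ\sigma$ is constructible.*

*Proof.* The map $\sigma:B\to B^\sigma$ is induced by $f^{-1}$, so it is constructible. For a nonconstant rational function $t$ on $B^\circ$ we have $\sigma(t(x))=t^\sigma(\sigma x)$. Thus $\sigma$ is constructible on a cofinite subset of $K$, and hence on $K$. Constructible field automorphisms are Frobenius powers. ∎

**Proposition 2.3.** *If one of (I)–(III) fails, then $G$ has a nonstandard automorphism preserving $V$.*

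*Proof.* Suppose (III) fails. We argue as in [CH]. Let $k$ be a finitely generated field over which all the data, including each point of $G_1\cap G_2$, are defined. The group $\operatorname{Aut}(K/k)$ is uncountable, so it contains some $\tau$ that is not a Frobenius power. The automorphism $x_1x_2\mapsto x_1\tau(x_2)$ preserves $V$, is the identity on $G_1$, and is not constructible on $G_2$. Apply Lemma 2.2.

If (I) fails, put $(B,C)=(G/Q[G,G],Z)$. If (II) fails, put $(B,C)=(G/[G,G],S)$. Fix $a\in V$. Apply Lemma 2.1 to the image of $a$ and the natural map $\theta:C\to B$, and set $\varphi(x)=h(\bar x)x$.

This endomorphism is bijective on $h(B)$ and is the identity modulo $h(B)$, so it is an automorphism. It preserves $V$ and is not constructible. It induces the identity on $G/Z$, and also on $Q$ in the first case and on $G/S$ in the second. So Lemma 2.2 applies unless $G$ is commutative and $V$ is $\{a\}$ or $G$.

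In that remaining case we construct $\varphi$ of finite order $n$ fixing $a$.

* If $K=\overline{\mathbb F}_p$ and $G$ is not unipotent, let $\varphi$ be $-1$ on the $\ell$-primary part for one large prime $\ell$, and the identity on the other primary parts. Here $n=2$.
* Otherwise, $G$ has a direct summand that is an infinite direct sum of copies of $\mathbb Q$, or of one cyclic $p$-group. Cyclically permute three copies not involved in $a$. Here $n=3$.

The group $(\varphi-1)G$ is not closed and connected, so $\varphi$ is not constructible. Suppose $\varphi=f\circ\sigma$. By Lemma 2.2, $\sigma^n=\mathrm{Fr}^m$, with $m=0$ in characteristic 0. In characteristic $p$, restriction to $\overline{\mathbb F}_p$ shows that $n\mid m$. By the Artin–Schreier theorem, $\sigma=\mathrm{Fr}^{m/n}$. Then $\varphi$ is constructible, a contradiction. ∎

**Example 2.4.** In characteristic other than 2, let $V=\{(x,x^2,u,xu)\}\subseteq\mathbb G_a^4$. It generates and has trivial stabilizer.

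It also satisfies (III). In a decomposition, both $V_i$ would be curves. Since $V$ contains a line, one $V_i$ would be a coset, and the stabilizer would be infinite.

So $V$ determines $\mathbb G_a^4$ over $\overline{\mathbb F}_p$. On the other hand, every $K\neq\overline{\mathbb Q}$ of characteristic 0 has a derivation $\partial\ne0$. The automorphism
$$(x,y,u,v)\mapsto(x,\,y,\,u+2\partial x,\,v+\partial y)$$
preserves $V$ and is nonstandard by Lemma 2.2. This use of derivations comes from [HPP].

## 3. Abstract splittings over $\overline{\mathbb F}_p$

In this section $K=\overline{\mathbb F}_p$. A morphism from an irreducible variety to an algebraic group is *generating* if its image lies in no coset of a proper closed subgroup.

**Lemma 3.1.** *Let $\pi:Y\to K^n$ be generating. Let $\lambda_1,\dots,\lambda_r,\mu$ be regular functions on $Y$, with the $\lambda_j$ linearly independent over $K$. Suppose that arbitrary additive maps $f_j:K^n\to K$ satisfy*
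$$\sum_j\lambda_j(y)f_j(\pi(y))=\mu(y)\qquad(y\in Y).$$
*Then for each $j$ there is a nonzero additive polynomial $P_j$ in one variable such that $P_j\circ f_j$ is a polynomial.*

*Proof.* We may assume that $Y$ is closed in an affine space and has dimension $d>0$. Let $O=K[Y]$, and let $O_D$ consist of the restrictions of polynomials of degree at most $D$. Choose $\delta\ge\deg Y$ such that all coordinates $\pi_k$ lie in $O_\delta$. We use two consequences of Bézout's theorem.

**(B1)** *If $Y$ is defined over $\mathbb F_q$, $q$ is large and $D\le q/(2\delta)$, then no nonzero element of $O_D$ vanishes on $Y(\mathbb F_q)$.*

Indeed, such an element has at most $\delta Dq^{d-1}\le q^d/2$ zeros there, while $|Y(\mathbb F_q)|\sim q^d$ by Lang–Weil.

**(B2)** *If $\delta D<p^s$, then $K$-independent elements $b_l\in O_D$ are independent over the $p^s$-th powers in $O$.*

Indeed, suppose $\sum b_lg_l^{p^s}=0$, and take a smooth point $y$ where some $g_l$ is nonzero. The nonzero function $\sum g_l(y)^{p^s}b_l$ vanishes at $y$ to order at least $p^s$. But this order is at most $\delta D$.

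Let $T$ be the $K$-space of all additive maps $K^n\to K$, and $T_0$ the subspace of additive polynomials. For $\rho=\sum b_l\otimes t_l\in O\otimes_KT$, let $\operatorname{ev}\rho$ be the function $\sum b_l\cdot(t_l\circ\pi)$ on $Y$. Put
$$\mathcal R=\{\rho:\operatorname{ev}\rho\in O\},$$
and fix $c$ with $p^c\ge2\delta^2$.

*Claim. The image of $\mathcal R$ in $K(Y)\otimes(T/T_0)$ spans a $K(Y)$-space of dimension at most $2cn$.*

Suppose $\rho_1,\dots,\rho_m\in\mathcal R$ have independent images, where $m=2cn+1$. Choose $D_0$ and a finite-dimensional $T_1\subseteq T$ such that $\rho_i\in O_{D_0}\otimes T_1$ and $\operatorname{ev}\rho_i\in O_{D_0}$ for all $i$. Then make the following choices in order.

* Take $D$ with $m\dim O_{D-D_0}>2cn\dim O_D$. This is possible because $\dim O_D$ is eventually polynomial in $D$.
* Take $s\ge c$ with $p^s\ge4\delta D$. Let $T_2$ be the space of additive polynomials of degree less than $p^s$.
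* Take $q=p^e$ with $e\ge s+c$, such that (B1) applies and restriction to $\mathbb F_q^n$ is injective on $T_1+T_2$.

Every additive map $\mathbb F_q^n\to K$ is uniquely a linear combination of the $x_k^{p^i}$ with $0\le i<e$. So each $\rho=\sum g_l\rho_l$ with $g_l\in O_{D-D_0}$ restricts, in the second tensor factor, to
$$\sum_{0\le i<e}\sum_k a_{ik}\otimes x_k^{p^i},\qquad a_{ik}\in O_D.$$
The $a_{ik}$ depend linearly on $(g_l)$. By the choice of $D$, we can take $(g_l)\neq0$ such that
$$a_{ik}=0\quad\text{for }s-c\le i<s\ \text{ and for }\ e-c\le i<e.$$

The function $\sum a_{ik}\pi_k^{p^i}-\operatorname{ev}\rho$ vanishes on $Y(\mathbb F_q)$. Its degree is at most $D+\delta p^{e-c-1}\le q/(2\delta)$, so it is zero by (B1). Separating the terms with $i\geq s$, write this identity as
$$b_0+\sum_{l\ge1}b_l\,(h_l\circ\pi)^{p^s}=0.$$
Here $(b_l)_{l\ge1}$ is a basis of $O_D$, the $h_l$ are additive polynomials, and $b_0$ has degree at most $D+\delta p^{s-c-1}\le p^s/(2\delta)$.

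Extend $(b_l)_{l\ge1}$ to a basis of $O_{\lfloor p^s/(2\delta)\rfloor}$ and expand $b_0$ in it. By (B2), each $h_l\circ\pi$ is constant. Since $\pi$ is generating, each $h_l$ is zero. Thus $\rho$ has the same restriction as an element of $O\otimes T_2$. By the choice of $q$, we get $\rho\in O\otimes T_0$. This contradicts independence and proves the claim.

For every $i\ge0$, the element $\sum_j\lambda_j^{p^i}\otimes f_j^{p^i}$ lies in $\mathcal R$. By the claim, the images of all these elements lie in $K(Y)\otimes T'$ for one finite-dimensional $T'\subseteq T/T_0$. For fixed $i$ the $\lambda_j^{p^i}$ are $K$-independent, so the class of every $f_j^{p^i}$ lies in $T'$. A linear dependence among the classes of $f_j,f_j^p,\dots$ gives $P_j$. ∎

**Proposition 3.2.** *Let $\mathrm{pr}:E\to A$ be a surjective morphism of algebraic groups, with $A$ connected and with commutative kernel $J$. Let $\gamma:A\to E$ be an abstract homomorphic section whose image $\Gamma$ is Zariski dense. Let $\pi:Y\to A$ be generating. Suppose that*
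$$C_y=L_y\,\gamma(\pi(y))\qquad(y\in Y)$$
*is a constructible family of cosets of closed subgroups $L_y\le J$. Then $L_y=J$ generically, that is, on a dense open subset of $Y$.*

*Proof.* We write $J$ additively when convenient.

**Step 1: it suffices to show that $L_y\supseteq U(J)$ generically.**

The identity component of $J/U(J)$ is semiabelian. So, over any algebraically closed extension of $K$, this group has finitely many points of each finite order, and every closed subgroup is the closure of its torsion. Hence all its closed subgroups are defined over $K$, and the connected group $A$ acts trivially on it.

After shrinking $Y$, we therefore have $L_y=L$ for a fixed normal subgroup $L$ of $E$. Modulo $L$, the map $\gamma\circ\pi$ is constructible. Every element of $A$ is a word of bounded length in $\pi(Y)$, so $\Gamma L/L$ is constructible, hence closed. Density gives $\Gamma L=E$, and so $L=J$.

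**Step 2: the case where $J$ is central and $pJ=0$.**

Here $E=\Gamma\times J$ abstractly. The closed normal subgroup $[E,E]E^p$ therefore lies in $\Gamma$. Divide $E$ by it and $A$ by its image. Now $E$ is commutative and killed by $p$. So $A\cong K^n$, and $E$ is a closed subgroup of a vector group.

Suppose that $L_y\not\supseteq J^\circ$ at the generic point $y$ of $Y$. Closed subgroups of vector groups are cut out by additive polynomials. So some additive polynomial $\chi_y$, with coefficients in the perfect closure of $K(Y)$, vanishes on $L_y$ but not on $J^\circ$. It is constant on $C_y$. After taking a $p$-power and shrinking $Y$, we have
$$\chi_y=\sum_j\lambda_j(y)\chi_j,\qquad \chi_y(C_y)=\{\mu(y)\}\qquad(y\in Y).$$
Here the $\chi_j$ are additive polynomials over $K$, and $\lambda_j,\mu$ are as in Lemma 3.1.

Apply that lemma to $f_j=\chi_j\circ\gamma$. It gives polynomials $h_j$ such that $P_j\circ\chi_j=h_j\circ\mathrm{pr}$ on $\Gamma$, and hence on $E$. Thus $\chi_j(J)$ is finite, and every $\chi_j$ vanishes on $J^\circ$. This is a contradiction, so Step 1 applies.

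**Step 3: if $pJ=0$, then $J$ is central.**

The largest closed connected subgroup of $E$ contained in $\Gamma$ is normal by density, and it meets $J$ trivially. Dividing by it, we may assume it is trivial.

Let $T\le A$ be semiabelian. The closure $\bar T$ of $\gamma(T)$ is commutative and equals $\gamma(T)\times(\bar T\cap J)$. So $\gamma(T)=p\bar T$ is closed and divisible, hence connected, hence trivial. In characteristic $p$, a connected group with no nontrivial semiabelian subgroup is unipotent: its connected centre is unipotent, so it is affine, and it contains no torus. Thus $A$ and $E$ are unipotent, and $E$ is nilpotent.

Suppose $J_1=[E,J]\ne1$. After dividing by $[E,J_1]$, we may assume that $J_1$ is central and nontrivial. Put $E_0=E/J_1$ and $J_0=J/J_1$. Commutation gives a nontrivial bimultiplicative map $\beta:A\times J_0\to J_1$.

Let $d=\dim A\geq 1$ and $m=2d$. Define $\omega:E_0^{2m}\to E$ by $\omega((e_i,e_i')_i)=\prod_i[e_i,e_i']$, using arbitrary lifts to $E$. If $e$ lies over $x=(x_i,x_i')_i\in A^{2m}$ and $u\in J_0^{2m}$, then
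$$\omega(ue)=b(x,u)\,\omega(e),\qquad b(x,u)=\prod_i\beta(x_i,u_i')\,\beta(x_i',u_i)^{-1}.$$

Let $W$ be an irreducible component through $1$ of $\{x\in A^{2m}:\prod[x_i,x_i']=1\}$. It has codimension at most $d$, and so does the closed connected group $A'$ that it generates. Apply $\gamma$ coordinatewise, let $E'$ be the closure of $\gamma(A')$ in $E_0^{2m}$, and put $J'=E'\cap J_0^{2m}$.

For $x\in W$ we have $\omega(\gamma(x))=1$. So the points $e\in E'$ over $x$ with $\omega(e)=1$ form the coset
$$\{u\in J':b(x,u)=1\}\cdot\gamma(x).$$
Step 2, applied to $E'\to A'$, gives $b(x,J')=1$ for generic $x\in W$. Hence $b(A',J')=1$.

View $A^{2m}$ as a product of $m$ blocks $A^2$. Adjoining blocks to $A'$ one at a time, we find a set $I$ of at most $d$ blocks such that $A'$ projects onto the product of the other blocks. By density, $E'$ projects onto the corresponding power of $E_0$.

Then $J'$ projects onto the corresponding power of $J_0$. Indeed, lift a given element of that power to $e\in E'$, and replace $e$ by $e\,\gamma(\mathrm{pr}\,e)^{-1}$.

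The elements of $A'$ that are trivial in the blocks of $I$ form a subgroup of codimension at most $d$ in $A^{2(m-|I|)}$. The left kernel of $\beta$ has positive codimension in $A$, and $2(m-|I|)>d$. So one such element $x$ has $b(x,\cdot)\neq1$. This map depends only on the blocks outside $I$, so it is nontrivial on $J'$. This contradicts $b(A',J')=1$.

**Step 4: the general case.**

Steps 2 and 3, applied to $E/pJ$, give $L_y+pJ=J$ generically. Multiplication by $p$ on $J/L_y$ is then surjective, so it has finite kernel. Hence $U(J)\subseteq L_y$, and Step 1 applies. ∎

## 4. Model-theoretic preliminaries

Let $K$ be arbitrary again. Let $\mathcal M$ be an expansion of an algebraic group over $K$ by constructible relations, with all elements named. Interpreting these relations over a large algebraically closed field $K^*\supseteq K$ gives a saturated elementary extension $\mathbb M$.

*Definable* means interpretable in $\mathcal M$, unless parameters from $\mathbb M$ are mentioned. Types are over $\mathcal M$ unless stated otherwise, and we identify stationary types with their global nonforking extensions. A definable group is *connected* if it has no proper definable subgroup of finite index. In §§4–6, $G$ may denote any definable group.

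We use basic stability theory [Pi, Po]. Morley rank, written $\operatorname{rk}$, is finite, additive and definable in families. We also use the following results.

* **(F1)** (Poizat [Po].) An infinite definable field is constructibly isomorphic to $K$. Its induced structure is therefore that of a pure algebraically closed field with constants.
* **(F2)** (Restricted trichotomy; Castle–Hasson–Ye [CHY].) A strongly minimal definable set that is not locally modular interprets an infinite field, and so is almost internal to that field.
* **(F3)** (Zilber's indecomposability theorem [Po].) A definable subset $X$ of a definable group lies in finitely many cosets of a connected definable normal subgroup that is internal to $X$.
* **(F4)** (Chatzidakis [Ch]; see [HPP, Remark 1.2].) If $c$ is the canonical base of the stationary type $\operatorname{tp}(a/c)$, then $\operatorname{tp}(c/a)$ is analysable in the non-locally-modular strongly minimal sets.
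* **(F5)** (Hrushovski–Pillay [HP].) A connected group almost internal to a locally modular strongly minimal set is commutative.

From now on, "field" inside $\mathcal M$ means infinite definable field. A definable set is:

* *$F$-internal* if it has a definable injection into some $F^n$;
* *almost $F$-internal* if it has a definable finite-to-one map into some $F^n$;
* *tame* if it has a definable finite-to-one map into a finite product of fields.

In the last case the target may be taken to be a product of powers of pairwise orthogonal fields. Allowing parameters from $\mathbb M$ in these maps changes nothing.

By stable embeddedness and (F1), each class is closed under definable subsets, finite unions, products and images. Each is also closed under passing to the set of codes of a definable family of subsets. The last two are closed under finite covers. By (F1), every constructible subset of an $F$-internal set is definable.

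By the descending chain condition, a definable group $G$ has a smallest definable normal subgroup $R(G)$ with tame quotient. It is connected and invariant under definable automorphisms.

**Lemma 4.1.**

1. *$R(G)$ acts trivially on every tame set on which $G$ acts definably. In particular, it centralizes every tame normal subgroup.*
2. *A definable surjective homomorphism $G\to G_1$ maps $R(G)$ onto $R(G_1)$.*
3. *If $L\le G$ is definable, then $R(L)\le R(G)$. Equality holds if $G=LH$ with $H$ tame and normal.*

*Proof.* For (1), the kernel of an action is the stabilizer of finitely many points. So the quotient by the kernel embeds in a power of the set. Part (2) and the inclusion in (3) follow from the closure properties. If $G=LH$, then $G/R(L)$ is an image of $H\times L/R(L)$, so (1) gives $R(G)\le R(L)$. ∎

The next lemma is a form of a standard argument of Hrushovski.

**Lemma 4.2.** *A connected tame group $G$ has a definable surjective homomorphism with finite kernel onto a product $G_1\times\dots\times G_r$, where $G_i$ is infinite and $F_i$-internal, and the fields $F_i$ are pairwise orthogonal.*

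*Proof.* Let $(t_i):G\to\prod F_i^{n_i}$ be finite-to-one. Put
$$J_i=\{g:\ t_i(xgy)=t_i(xy)\text{ for }(x,y)\in G^2\text{ generic over }g\}.$$
This is a definable normal subgroup.

Fix $2\operatorname{rk}G+1$ independent generic pairs $(x_k,y_k)$. For any $g,g'$, one of these pairs is generic over $g,g'$. So the values $t_i(x_kgy_k)$ determine $gJ_i$, and $G/J_i$ is $F_i$-internal.

If $g\in\bigcap J_i$ and $(x,y)$ is generic over $g$, then $g\in\operatorname{acl}(x,y)$. Thus $\bigcap J_i$ is finite. By orthogonality, a generic element of $G$ maps to a generic element of $\prod G/J_i$, which gives surjectivity. Discard the trivial factors. ∎

Given a field $F$, we can choose the $F_i$ to be equal or orthogonal to $F$. We then write the map as $G\to G_F\times G_\perp$, where $G_F$ is $F$-internal and $G_\perp$ is orthogonal to $F$.

For a stationary type $\mathfrak p$ in $G$, let $\operatorname{Stab}(\mathfrak p)$ be its left stabilizer. Let $\langle\mathfrak p\rangle$ be the smallest subgroup, definable with parameters from $\mathbb M$, such that $\mathfrak p$ lies in one of its right cosets. This group is connected. Both groups are unchanged by right translation of $\mathfrak p$. If $\mathfrak p$ is over $\mathcal M$, then both groups, and that coset, are defined over $\mathcal M$. We say $\mathfrak p$ *generates* $G$ if $\langle\mathfrak p\rangle=G$.

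**Lemma 4.3.** *Suppose a stationary type $\mathfrak q$, over any parameters, generates $G$. If $n\ge\operatorname{rk}G$ and the $a_i$ are independent realizations of $\mathfrak q$, then $a_1a_2^{-1}\cdots a_{2n-1}a_{2n}^{-1}$ is generic in $G$.*

*Proof.* Work over a model on which $\mathfrak q$ is based. Let $a$ realize $\mathfrak q^{\pm1}$ independently from $w$. Then $\operatorname{rk}(aw)\ge\operatorname{rk}(w)$. If equality holds, every realization of $\mathfrak q^{\pm1}$ translates the global type of $w$ to that of $aw$. So $\mathfrak q^{\pm1}$ lies in a coset of $\operatorname{Stab}(\operatorname{tp}w)$. This stabilizer is then $G$, so $w$ is generic. Thus each new letter raises the rank until the word is generic. ∎

**Lemma 4.4.** *Suppose $\mathfrak p$ generates $G$, and $\operatorname{Stab}(\mathfrak p)$ contains no infinite definable normal subgroup of $G$. Then every infinite definable subset of a quotient of $G$ has an infinite definable subset that is almost internal to a field.*

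*Proof.* Call an element *analysable* if its type is analysable as in (F4). Let $L$ and $L'$ be the left and right stabilizers of $\mathfrak p$.

Take $a\models\mathfrak p$, and $g$ generic over $a$. The canonical base of $\operatorname{tp}(ga/g)$ is $gL$. Over $ga$, it is interdefinable with $La$. Since $a$ is independent from $ga$, (F4) shows that $La$ is analysable. By symmetry, so is $aL'$.

Now let $w$ be independent from $a$, with $Lw$ analysable. The element $L'a^{-1}w$ is analysable over $w$. It is independent from $w$ over $Lw$, because the type $\mathfrak p^{-1}w$ depends only on $Lw$. So $L'a^{-1}w$ is analysable. Symmetrically, if $L'w$ is analysable, then so is $Law$.

Starting from $w=1$ and using Lemma 4.3, we find that $Lw$ is analysable for generic $w$. The same holds for $Lhw$, for each $h\in G(\mathcal M)$. Finitely many of these cosets determine $w$ modulo the finite group $\bigcap_h h^{-1}Lh$. Hence generic elements are analysable. Every element is a product of two generics, so all elements of $G$ and of its quotients are analysable.

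In particular, no strongly minimal definable subset of a quotient is locally modular. Apply (F2). ∎

Suppose $X$ is a definable dense subset of a closed irreducible subvariety $V$ of a definable algebraic group. Let $\mathfrak p_V$ be the $\mathcal M$-type of a Zariski generic point of $V$. Then
$$\operatorname{Stab}(\mathfrak p_V)=\operatorname{Stab}(V),\qquad\langle\mathfrak p_V\rangle=\langle VV^{-1}\rangle.$$
For the first equality, $g\mathfrak p_V=\mathfrak p_V$ implies $gX\in\mathfrak p_V$, and hence $gV=V$; the converse is clear. For the second, $\langle VV^{-1}\rangle$ is a finite product of copies of $XX^{-1}$, so it is definable.

## 5. Subvarieties that are not ruled

The following adapts the socle arguments of [Hr] and [CH] to noncommutative groups.

**Proposition 5.1.** *Let $G$ be a definable, Zariski connected algebraic group. Let $V$ be a closed irreducible generating subvariety with a definable dense subset $X$. If $V$ is not $U(R(G))$-ruled, then $R(G)\le\operatorname{Stab}(V)$.*

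*Proof.* Divide by the largest connected definable normal subgroup of $G$ contained in $\operatorname{Stab}(V)$. The hypothesis is preserved. Indeed, $V$ is the full preimage of its image, and $U(R(G))$ maps onto the corresponding subgroup of the quotient. So we may assume that Lemma 4.4 applies to $\mathfrak p_V$. We show that $G$ is tame.

Let $N=R(G)$, and let $H$ be the largest connected tame normal subgroup. The group $D=H\cap N$ is tame and normal, and it is commutative by Lemma 4.1. For $x\in X$, let $c(x)$ be the code of $\{u\in D:ux\in X\}$, and let $L_x\le D$ be the stabilizer of that set. Then $L_xx\subseteq X$. Moreover, $L_xx$ is the fibre through $x$ of the map
$$x\mapsto(xH,\,xN,\,c(x)).\tag{1}$$

Let $a$ be Zariski generic in $V$. Every connected unipotent subgroup of $L_a$ lies in $U(D)\le U(N)$, so it is trivial by hypothesis. Hence $L_a^\circ$ is semiabelian, and is the closure of its torsion of order invertible in $K$.

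The group $D$ has finitely many points of each such order. These points are therefore $K$-rational and central in $G$. So $L_a^\circ$ is central and defined over $K$. Since $L_a^\circ a\subseteq V$, it lies in $Z(G)\cap\operatorname{Stab}(V)$, which is finite. Thus $L_a$ is finite, and (1) is finite-to-one on a definable dense subset $X'\subseteq X$.

Suppose $X'H/H$ is infinite. By Lemma 4.4 it has an infinite tame subset. The preimage of that subset in $X'$ is tame by (1), and meets infinitely many cosets of $H$. This contradicts (F3). So the irreducible variety $V$ lies in one coset of $H$, and $H=G$. ∎

**Lemma 5.2.** *If $G$ is Zariski connected and $R(G)\cap U(G)$ is finite, then $R(G)$ is semiabelian and central.*

*Proof.* Let $N=R(G)$. Then $U(N)=1$, so the largest connected affine subgroup of $N$ is reductive.

Suppose it has an almost simple factor $D$. This factor is normal in $G$. It is definable, since a conjugacy class generates it in boundedly many steps. By (F3), $D$ is internal to a strongly minimal subset. By (F5) and (F2), $D$ is tame. Then $N$ centralizes $D\le N$, which is absurd.

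So $N^\circ$ is semiabelian. It is the set of $[N:N^\circ]$-th powers in $N$, so it is definable and equals $N$. Its torsion is dense, and finite in each order, so it is central. ∎

## 6. The structure attached to an isomorphism

Given an abstract isomorphism $\varphi$ between algebraic groups over $K$ and $K'$, let $\mathcal M_\varphi$ be the source group equipped with **all constructible relations whose images under $\varphi$ are constructible**. These relations are closed under the first-order operations.

Each definable set $Y$ thus has constructible realizations $Y_K$ and $Y_{K'}$, and $\varphi$ induces a bijection $\varphi_Y$ between them. Pulling back to the home sort shows that a subset of $Y$ is definable exactly when it is constructible in both realizations.

**Lemma 6.1.** *Let $F$ be a field in $\mathcal M_\varphi$. There is an isomorphism $\sigma:K\to K'$ with the following property. After identifying $K'$ with $K$ by $\sigma$, a definable set $Y$ is $F$-internal if and only if $\varphi_Y$ is constructible.*

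*Proof.* Using (F1), let $\sigma$ be the composite $K\cong F_K\to F_{K'}\cong K'$. After the identification, $\varphi_F$ is constructible. So $\varphi_Y$ is constructible for every $F$-internal $Y$. Conversely, if $\varphi_Y$ is constructible, the graph of any constructible injection $Y_K\to F_K^n$ is constructible in both realizations, and hence definable. ∎

For the rest of this section, $K=\overline{\mathbb F}_p$ and $\mathcal M=\mathcal M_\varphi$.

**Theorem 6.2.** *For every type $\mathfrak p$ over $\mathcal M$ in a definable group, $R(\langle\mathfrak p\rangle)\le\operatorname{Stab}(\mathfrak p)$.*

This is a group form of the canonical base property; compare [KP] and [HPP]. We first prove a special case.

**Lemma 6.3.** *Suppose $\mathfrak p$ generates $G$, and both $N=R(G)$ and $G/N$ are almost $F$-internal. Then $N\le\operatorname{Stab}(\mathfrak p)$.*

*Proof.* By Lemma 4.2 there is a smallest finite normal subgroup $N_0$ of $N$ such that $N/N_0$ is $F$-internal. It is normal in $G$. We may divide by it, because $N$ is connected and only finitely many types lie above the image of $\mathfrak p$. So assume $N$ is $F$-internal.

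Let $J$ be the smallest definable normal subgroup such that $A=G/J$ is $F$-internal. By Lemma 4.2, $J$ contains $N$ with finite index, so $J$ is $F$-internal. The group $G/C_G(J)$ embeds in a power of $J$, so $J$ is commutative. The group $A$ is Zariski connected, since $A^\circ$ is definable.

Identify $K'$ with $K$ as in Lemma 6.1. By the Weil–Hrushovski theorem [Po], regard the two realizations of $G$ as algebraic groups $G$ and $G'$. Write $\varphi$ for $\varphi_G$. Let $P\le G\times G'$ be the Zariski closure of its graph, and put $J_1=\{x:(x,1)\in P\}$.

Since $\varphi_A$ is constructible, $J_1\le J$. The group $\varphi(J_1)=\{x':(1,x')\in P\}$ is closed, so the normal subgroup $J_1$ is definable. The graph of $\varphi_{G/J_1}$ is the image of $P$, so it is constructible. By Lemma 6.1 and the minimality of $J$, we get $J_1=J$.

The graph $\Delta$ of $\varphi|_J$ is a closed normal subgroup of $P$. Put $E=P/\Delta$. The kernel of $E\to A$ is identified with $J$ by $u\mapsto(u,1)\Delta$. The map
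$$\gamma(xJ)=(x,\varphi x)\Delta$$
is a homomorphic section with dense image.

Choose $X\in\mathfrak p$ of the same rank as $\mathfrak p$ and of Morley degree 1. For $x\in X$, let $c(x)\in F^n$ code the set $\{u\in J:ux\in X\}$, and put $\psi(x)=(xJ,c(x))$. If $y=\psi(x)$, then $\psi^{-1}(y)=L_yx$, where $L_y\le J$ is the stabilizer of the coded set.

Let $a\models\mathfrak p$. Then $\psi(a)$ is a generic point of an irreducible $K$-variety $Y\subseteq\psi(X)\subseteq A\times K^n$. The projection $\pi:Y\to A$ is generating, because $\mathfrak p$ generates $G$ and all closed subgroups of $A$ are definable.

Both $\psi$ and $\psi\circ\varphi^{-1}$ are constructible, since the target of $\psi$ is $F$-internal. Therefore
$$C_y=\{(x,x')\Delta:\ \psi(x)=\psi(\varphi^{-1}x')=y\}=L_y\,\gamma(\pi(y))$$
is a constructible family. Proposition 3.2 gives $L_{\psi(a)}=J$, so $Ja\subseteq X$. For $u\in J(\mathcal M)$, the element $ua\in X$ has the same rank as $a$, and so realizes $\mathfrak p$. ∎

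*Proof of Theorem 6.2.* We use induction on the rank of $G=\langle\mathfrak p\rangle$, after translating $\mathfrak p$ into $G$.

Suppose $\operatorname{Stab}(\mathfrak p)$ contains an infinite connected definable normal subgroup $H$ of $G$. Then $\mathfrak p$ is the unique $H$-invariant type above its image in $G/H$, and induction gives the result.

So assume there is no such subgroup. Suppose, for a contradiction, that $N=R(G)\neq1$.

Fix $a\models\mathfrak p$. For a definable normal subgroup $B$, let $\mathfrak q_B$ be a right translate of $\operatorname{stp}(a/aB)$ lying in $B$. Any subgroup defined over $\mathcal M$ that stabilizes $\mathfrak q_B$ also stabilizes $\mathfrak p$.

*Claim. Let $B$ be a proper connected definable normal subgroup of $G$, and let $H\le B$ be tame and normal. If the image of $\mathfrak q_B$ generates $B/H$, then $B$ is tame.*

It suffices to show that $R(B)$ stabilizes $\mathfrak q_B$, since $R(B)$ is connected and normal in $G$. Suppose it does not. Let $s=\operatorname{rk}\mathfrak q_B$ and $n=\operatorname{rk}B$. Choose $X_c\in\mathfrak q_B$, contained in $B$, of rank $s$ and degree 1, with parameter $c$ in $\mathbb M$. Then:

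1. $\operatorname{rk}X_c=s$.
2. Consider the map $X_c^{2n}\to B/H$ given by the word of Lemma 4.3. The union of its fibres of rank greater than $2ns-\operatorname{rk}(B/H)$ has rank less than $2ns$.
3. Some $g\in R(B)$ satisfies $\operatorname{rk}(X_c\setminus gX_c)=s$.

Here (2) follows from Lemma 4.3 and additivity of rank. These conditions are first-order in $c$, so they hold for some $c$ in $\mathcal M$.

For that $c$, let $\mathfrak r$ be any type of rank $s$ in $X_c$. By (2), the word in independent realizations of $\mathfrak r$ is generic in $B/H$. Hence $\langle\mathfrak r\rangle H=B$. By Lemma 4.1 and induction, $R(B)=R(\langle\mathfrak r\rangle)$ stabilizes $\mathfrak r$. As $\mathfrak r$ was arbitrary, this contradicts (3). The claim follows.

**Step A: $N$ is almost internal to one field.**

By Lemma 4.4 and (F3), $G$ has a nontrivial connected normal subgroup $H$ that is almost internal to a field $F$. We have $H\ne G$ because $N\neq1$.

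Let $H'\supseteq H$ be a maximal proper connected definable normal subgroup. The same two results show that $G/H'$ is tame. Hence $B=NH\le H'$ is proper.

By induction, $N$ stabilizes the image of $\mathfrak p$ in $G/H$. So the image of $\mathfrak q_B$ in $B/H$ is generic, and $B$ is tame by the claim.

Consider $B\to B_F\times B_\perp$. The group $H$ maps trivially to $B_\perp$, so the image of $\mathfrak q_B$ in $B_\perp$ is generic. By orthogonality, its image in the product is invariant under $1\times B_\perp$. Only finitely many types lie above that image. So the connected component $B'$ of $\ker(B\to B_F)$ stabilizes $\mathfrak q_B$, and hence $\mathfrak p$.

The group $B'$ is the smallest connected definable normal subgroup of $B$ with almost $F$-internal quotient. It is therefore normal in $G$, and so trivial. Thus $N\le B$ is almost $F$-internal.

**Step B: the contradiction.**

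Consider $G/N\to A_F\times A_\perp$. If $A_\perp=1$, Lemma 6.3 gives $N\le\operatorname{Stab}(\mathfrak p)$, a contradiction.

Otherwise, let $B$ now be the connected component of $\ker(G\to A_\perp)$. It is proper and contains $N$, and $B/N\to A_F$ is surjective with finite kernel. The group $G/B$ is orthogonal to $F$, so the image of $a$ in $A_F$ is independent from $aB$. Hence the image of $\mathfrak q_B$ generates $A_F$, and so its image in $B/N$ generates $B/N$. By the claim, $B$ is tame.

By Lemma 4.1, $B$ centralizes $N$. So $G/C_G(N)$ is a quotient of $G/B$. It also embeds in a power of $N$, so it is trivial by orthogonality. Thus $N$ is central.

Let $\mathfrak q=\operatorname{stp}(a/aB)$ and $L=N\cap\operatorname{Stab}(\mathfrak q)$. The code of $L$ lies in an almost $F$-internal set and is algebraic over $aB$. By orthogonality, $L$ is defined over $\mathcal M$. So $L$ is a central subgroup of $G$ stabilizing $\mathfrak p$, and it is finite.

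Let $c$ be the canonical base of the global type $\mathfrak q a^{-1}$. This type lies in $B$, so $c$ lies in a tame set. An automorphism fixing $aN$, $c$ and $\mathfrak q$ sends $a$ to $ua$, where $u\in N$ and $\mathfrak qa^{-1}u^{-1}=\mathfrak qa^{-1}$. Since $u$ is central, $u\in L$.

The type $\mathfrak q$ has finitely many conjugates over $aN$, so $a\in\operatorname{acl}(aN,c)$. Thus $\mathfrak p$ contains a tame set. By Lemma 4.3, so does the generic type of $G$. Finitely many translates of that set cover $G$, so $G$ is tame. This contradicts $N\ne1$. ∎

## 7. Proof of Theorem 1

Necessity is Proposition 2.3. For the converse, return to the notation of §1 and assume (I)–(III). Let $X$ be a dense constructible subset of $V$. Let $\varphi:G(K)\to G'(K')$ be an isomorphism with $\varphi(X)$ constructible. We work in $\mathcal M_\varphi$, where $X$, $Q$ and $S$ are definable.

**Step 1: $R(G)\le Z$ and $R(Q)\le\operatorname{Stab}(V)$.**

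In case (a), the second inclusion is Theorem 6.2 for $\mathfrak p_V$. For the first, apply that theorem to $\mathfrak p_W$, where $W=\{(x,x^{-1}):x\in G\}$. The stabilizer of $W$ is $\{(z,z^{-1}):z\in Z\}$. The group $\langle\mathfrak p_W\rangle$ projects onto $G$, so $R(\langle\mathfrak p_W\rangle)$ projects onto $R(G)$. Hence $R(G)\le Z$.

In case (b), Lemma 5.2 shows that $R(G)$ is central and semiabelian. Since $R(Q)\le R(G)$, we have $U(R(Q))=1$. Apply Proposition 5.1 to a right translate of $V$ lying in $Q$.

In case (c), we have $Q=G$, and Proposition 5.1 gives the second inclusion. Since $V$ is not $U(G)$-ruled, $R(G)\cap U(G)$ is then finite. Lemma 5.2 gives the first inclusion.

In all cases it follows that $R(Q)\le S$.

**Step 2: an automorphism $\alpha$ of $\mathbb M$ is trivial if it acts trivially on $G/Z$ and satisfies $\alpha(x)x^{-1}\in S$ for all $x\in Q$.**

The map $h(x)=\alpha(x)x^{-1}$ is a homomorphism $G(K^*)\to Z(K^*)$. It induces a homomorphism $G/Q[G,G]\to Z/S$.

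The three conditions of Lemma 2.1 are unchanged by extending $K$. If one of them holds for $C=Z/S$, it holds for $C=Z$. For the third condition, note that if multiplication by $p$ is injective on $Z$, then it is bijective on $S$, and so injective on $Z/S$.

Thus (I) shows that $h$ takes values in $S$. Then (II) shows that $h$ is trivial.

**Step 3: $G$ is tame.**

By Steps 1 and 2, an automorphism fixing the tame sets $G/R(G)$ and $Q/R(Q)$ pointwise is trivial. By stable embeddedness and saturation, $G(K^*)$ lies in the definable closure of these two sets. By compactness, $G$ is tame.

**Step 4: only one field occurs.**

Apply Lemma 4.2 to $G$, and suppose $r\ge2$. Grouping factors gives a definable isogeny $\rho:G\to G/J_1\times G/J_2$, where the two factors are infinite and orthogonal.

By orthogonality, $\rho(X)$ is a finite union of products of subsets of the two factors. Its closure $\rho(V)$ is irreducible, so it is a product $W_1\times W_2$.

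Multiplication $\nu:J_2^\circ\times J_1^\circ\to G$ is an isogeny, and $\rho\nu$ is a product of two isogenies. Choose a component of $\nu^{-1}(V)$ mapping onto $V$. By dimension, it is a component of the product $(\rho\nu)^{-1}(W_1\times W_2)$, so it is itself a product. This contradicts (III).

Hence $G/Z_0$ is $F$-internal, for some field $F$ and some finite central subgroup $Z_0$.

**Step 5: $G$ is $F$-internal.**

Let $\alpha$ be an automorphism of $\mathbb M$ fixing $F$ pointwise. Then $h(x)=\alpha(x)x^{-1}$ is a homomorphism into $Z_0\subseteq G(K)$.

If $v$ is Zariski generic in $V$ over $K$, then $h(v)v=\alpha(v)\in X$. So $h(v)V=V$, that is, $h(v)\in S$. Every element of $Q(K^*)$ is a word in such generic points, so $h(Q)\subseteq S$. By Step 2, $\alpha$ is trivial. As in Step 3, $G$ is $F$-internal.

By Lemma 6.1, $\varphi=f_0\circ\sigma$ with $f_0$ a constructible group isomorphism. In characteristic 0, $f_0$ is a morphism. In characteristic $p$, the map $f=f_0\circ\mathrm{Fr}^k$ is a morphism for large $k$, and $\varphi=f\circ(\mathrm{Fr}^{-k}\sigma)$. So $\varphi$ is standard. ∎

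**Remark.** In cases (b) and (c), Steps 1–5 work in the structure $(G,\cdot,X)$ itself. In these cases, therefore, every constructible subset of every $G^n$ is definable, with parameters, from the group law and $X$.
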